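\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddbar}{\partial\overline\partial}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bPhi}{\overline\Phi}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof that directed harmonic currents have zero Lelong number at hyperbolic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a harmonic current directed by a holomorphic foliation near a hyperbolic singular point in $\C^2$. A theorem of Nguy\^en says that if the current puts no mass on the separatrices, then its Lelong number at this point is zero. We prove it by integrating by parts against explicit test functions, built from the Phragm\'en--Lindel\"of multiplier. The current is never decomposed along the leaves, and no Poisson kernel appears. The same proof covers negative eigenvalue ratios and weakly hyperbolic singularities in every dimension.
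\end{abstract}

\noindent{\bf Classification AMS 2020:} Primary: 37F75; Secondary: 32U25, 32U40.

\section{Introduction}\label{Intro}

In his study of the mass distribution of directed harmonic currents, Nguy\^en obtained the following local result \cite[Theorem 1.2]{Nguyen1}.

\begin{theorem}\label{thm_N}{\rm (Nguy\^en \cite{Nguyen1})}
Let $\Fc$ be the foliation of the unit bidisc $\D^2$ defined by
$$\Phi=\mu z\frac{\partial}{\partial z}+\lambda w\frac{\partial}{\partial w},\qquad \lambda,\mu\in\C\setminus\{0\},$$
and suppose that $\lambda/\mu\notin\R$. If a harmonic current directed by $\Fc$ has no mass on $\{zw=0\}$, then its Lelong number at $0$ is zero.
\end{theorem}

The proof in \cite{Nguyen1} writes the current as an average of leaves weighted by positive harmonic functions. It then uses the Poisson representation of these functions and a weighted integrability property of their boundary values, both due to Forn\ae ss and Sibony \cite{FS}. Its main part is an estimate of the resulting singular integrals, for which the Poisson kernel is studied region by region. The extension to higher dimensions in \cite{Nguyen2} builds on these kernel estimates. Dinh and Wu \cite{DW} showed that the conclusion cannot be improved to any rate of decay.

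Our aim is to give a short and self-contained proof. It yields a slightly more general statement, which contains Theorem \ref{thm_N}.

\begin{theorem}\label{thm_main}{\rm (Main Theorem).}
Let $\Fc$ be defined on $\D^2$ by $\Phi$ as above, and suppose only that $\lambda/\mu$ is not a positive real number. Let $T$ be a harmonic current directed by $\Fc$ with no mass on $\{zw=0\}$. Then
$$\lim_{r\to0+}\frac1{\pi r^2}\int_{0<\|x\|<r}T\wedge i\ddbar\|x\|^2=0.$$
\end{theorem}

As in \cite{Nguyen1}, the current is given only outside the origin. We assume neither that its mass is finite near $0$, nor that it extends as a $\ddbar$-closed current. Real ratios were studied by Chen \cite{Chen}. For $\lambda/\mu<0$ he proved the vanishing for periodic currents, in particular when the ratio is rational, and left the remaining case open. Theorem \ref{thm_main} includes that case.

Here is the idea. The condition on $\lambda/\mu$ provides smooth functions $F_\eps$ which are holomorphic along the leaves, vanish to infinite order on the separatrices, and tend to $1$ elsewhere as $\eps\to0$. Consider the leafwise subharmonic function
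$$u=\log\big(|F_\eps|^2+\delta\|x\|^2+\delta r^2\big).$$
Near the origin $F_\eps$ is negligible, so $T\wedge i\ddbar u$ detects the Lelong number as $r\to0$. An integration by parts bounds its mass by an integral over a fixed spherical shell. On this shell $u$ tends to $0$ off the separatrices when $\eps\to0$ and then $\delta\to0$, and the theorem follows.

The ingredients have well-known sources. We take $F_\eps=\exp(-\eps\tau^p)$, the classical multiplier of Phragm\'en and Lindel\"of \cite{PL}. In the hyperbolic case, $\tau$ is a constant multiple of the coordinate with which Forn\ae ss and Sibony \cite{FS} identify a leaf with a sector. That this sector has opening less than $\pi$ is essential in \cite{Nguyen1} too. Modifying a logarithmic weight away from its pole is the idea behind Demailly's comparison theorem for Lelong numbers \cite{Demailly}. What seems to be new is their combination in the function $u$.

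Section \ref{Background} fixes the notation and records the integration by parts. Three elementary lemmas are proved in Section \ref{Main_estimates}, and the Main Theorem is deduced in Section \ref{Proofs}. Section \ref{Application} treats higher dimensions and ends with a few remarks.

\section{Background}\label{Background}

Write $x=(z,w)$, $Z:=\{zw=0\}\cap\D^2$, $B_r:=\{\|x\|<r\}$ and $\beta:=i\ddbar\|x\|^2$. We use the definition of \cite{Nguyen1}. In it, test functions and test forms live on the leaves, are leafwise smooth and transversally continuous, and have compact support in $\D^2\setminus\{0\}$.

\begin{definition}\rm
A {\it harmonic current directed by $\Fc$} is a continuous linear functional $T$ on test $(1,1)$-forms which is nonnegative on positive forms and satisfies $T(i\ddbar f)=0$ for every test function $f$. Here $\ddbar$ is taken along the leaves.
\end{definition}

We will only test $T$ on restrictions to the leaves of smooth forms of the bidisc. By positivity, $f\mapsto T(f\beta)$ is a positive Radon measure $\sigma=T\wedge\beta$ on $\D^2\setminus\{0\}$. We set $\sigma(\{0\}):=0$. The hypothesis of Theorem \ref{thm_main} is that $\sigma(Z)=0$, and its conclusion is that $\sigma(B_r)=o(r^2)$.

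The leaves are locally parametrized by $t\mapsto(ze^{\mu t},we^{\lambda t})$. In this parameter, $\Phi$ and its conjugate $\bPhi$ act as $\partial/\partial t$ and $\partial/\partial\bar t$. For a smooth complex-valued function $u$, put
$$\Delta u:=\|\Phi\|^{-2}\,\Phi\bPhi u\qquad\text{on }\D^2\setminus\{0\}.$$
This is the Levi form of $u$ evaluated on the unit vector $\Phi/\|\Phi\|$. In particular, $|\Delta u|$ is bounded by a constant times the norm of the second derivative of $u$. Along the leaves we have $i\ddbar u=(\Delta u)\beta$, so
\begin{equation}\label{eq_harmonic}
\int\Delta f\,d\sigma=0\qquad\text{for all } f\in C^\infty_c(\D^2\setminus\{0\}).
\end{equation}

Fix a smooth function $\chi:\C^2\to[0,1]$ which equals $1$ on $B_{1/2}$ and is supported in $B_{3/4}$. The shell $K:=\{1/2\le\|x\|\le3/4\}$ is compact in $\D^2\setminus\{0\}$, so $\sigma(K)<\infty$. For $u$ smooth near $K$, define
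$$J(u):=-\int_K\Big(u\,\Delta\chi+\frac{\Phi u\cdot\bPhi\chi+\bPhi u\cdot\Phi\chi}{\|\Phi\|^2}\Big)\,d\sigma.$$
Taking $f=\chi u$ in \eqref{eq_harmonic} and using the Leibniz rule, we obtain
\begin{equation}\label{eq_parts}
\int\chi\,\Delta u\,d\sigma=J(u)
\end{equation}
for every $u\in C^\infty(\D^2)$ which vanishes near $0$. By dominated convergence, the linear functional $J$ has the following continuity property.
\begin{itemize}
\item[(C)] If $u_n$, $\Phi u_n$, $\bPhi u_n$ are uniformly bounded on $K$ and converge $\sigma$-almost everywhere on $K$ to $u$, $\Phi u$, $\bPhi u$ respectively, then $J(u_n)\to J(u)$.
\end{itemize}

Below, $\lesssim$ denotes an inequality up to a positive constant factor, and $A\approx B$ means $A\lesssim B\lesssim A$.

\section{Main estimates}\label{Main_estimates}

We work under the assumptions of Theorem \ref{thm_main}. The first lemma is a standard cut-off argument. The finiteness of the mass is known in greater generality, see \cite{AB} and compare \cite[Lemma 2.5]{DNS}.

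\begin{lemma}\label{lem_cutoff}
We have $\sigma(B_{1/2})<\infty$. Moreover, \eqref{eq_parts} holds for every $u\in C^\infty(\D^2)$ such that $u(0)=0$ and $du(0)=0$.
\end{lemma}

\begin{proof}
Let $0<s<1/4$. Choose a smooth convex function $\theta$ on $\R$ with $\theta=0$ on $(-\infty,1]$ and $\theta'=1$ on $[2,\infty)$. The function $g_s:=s^2\theta(\|x\|^2/s^2)$ is plurisubharmonic and vanishes near $0$. Outside $B_{2s}$ it equals $\|x\|^2+(\theta(2)-2)s^2$, and $\Delta g_s=1$ there. So \eqref{eq_parts} gives
$$\sigma(B_{1/2}\setminus B_{2s})\le J(g_s)=J(\|x\|^2)+O(s^2).$$
Letting $s\to0$ proves the first assertion.

Now let $u$ be as in the statement, and put $v_s(x):=\chi(x/s)u(x)$. The function $u-v_s$ vanishes near $0$ and equals $u$ near $K$. Hence
$$\int\chi\,\Delta u\,d\sigma-\int\chi\,\Delta v_s\,d\sigma=J(u).$$
The support of $v_s$ lies in $B_s$, where $u=O(s^2)$ and $du=O(s)$. So the second derivatives of $v_s$ are bounded uniformly in $s$, and the second integral is $O(\sigma(B_s))$. It tends to $0$ with $s$, because $\sigma(B_{1/2})<\infty$ and $\sigma(\{0\})=0$.
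\end{proof}

The next lemma is the only place where the condition on $\lambda/\mu$ is used. It does not involve the current.

\begin{lemma}\label{lem_F}
There are functions $F_\eps\in C^\infty(\D^2)$, $0<\eps<1$, such that:
\begin{enumerate}
\item[1)] $F_\eps$ vanishes to infinite order on $Z$;
\item[2)] $|F_\eps|\le1$ and $\bPhi F_\eps=0$, so that $F_\eps$ is holomorphic along the leaves;
\item[3)] as $\eps\to0$, we have $F_\eps\to1$ pointwise on $\D^2\setminus Z$, and $\Phi F_\eps\to0$ uniformly on $\D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $-\bar\lambda/\bar\mu$ does not belong to $(-\infty,0]$, so it has a square root $a$ with $\Re a>0$. On $\D^2\setminus Z$ put
$$\tau:=a\log\frac1{|z|}+a^{-1}\log\frac1{|w|},\qquad \ell:=\log\frac1{|zw|}.$$
Then $\bPhi\tau=-(a\bar\mu+a^{-1}\bar\lambda)/2=0$, and $\Phi\tau=-(a\mu+a^{-1}\lambda)/2$ is a constant. Since $\tau$ is a combination of $a$ and $a^{-1}$ with positive coefficients, we have
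$$|\arg\tau|\le\alpha:=|\arg a|<\pi/2\qquad\text{and}\qquad|\tau|\approx\Re\tau\approx\ell.$$
Fix $p>1$ with $p\alpha<\pi/2$, and let $c:=\cos(p\alpha)>0$. The principal power $\tau^p$ satisfies $\Re(\tau^p)\ge c|\tau|^p$. Define
$$F_\eps:=\exp(-\eps\tau^p)\quad\text{on }\D^2\setminus Z,\qquad F_\eps:=0\quad\text{on }Z.$$
Thus $|F_\eps|\le\exp(-c\eps|\tau|^p)$ outside $Z$.

To prove smoothness and Part 1), fix $\eps$. Where $\ell\ge1$, we have $1\lesssim|\tau|\lesssim e^\ell$, and the partial derivatives of $\tau$ of order $k\ge1$ are $O(e^{k\ell})$. By the chain rule, each partial derivative of $F_\eps$, of any order $\geq 0$, is $O(\exp(N\ell-c'\eps\ell^p))$ there, for some $N,c'>0$. As $p>1$, this is $O(e^{-2\ell})$. Since $e^{-\ell}=|zw|\le\operatorname{dist}(x,Z)$, induction on the order shows that $F_\eps$ is smooth on $\D^2$ and that all its derivatives vanish on $Z$.

Part 2) follows from $\bPhi\tau=0$ and the bound on $|F_\eps|$. The first assertion of Part 3) is clear. For the second, $\Phi F_\eps=0$ on $Z$, while outside $Z$ the substitution $s=\eps^{1/p}|\tau|$ gives
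$$|\Phi F_\eps|\le p\,|\Phi\tau|\,\eps|\tau|^{p-1}e^{-c\eps|\tau|^p}\le p\,|\Phi\tau|\,\eps^{1/p}\sup_{s>0}s^{p-1}e^{-cs^p}\lesssim\eps^{1/p}.$$
This completes the proof.
\end{proof}

For $0<\delta,\eps<1$ and $0\le r<1/2$, set
$$u_{\delta,\eps,r}:=\log\big(|F_\eps|^2+\delta\|x\|^2+\delta r^2\big).$$
This function is smooth on $\D^2$ if $r>0$, and on $\D^2\setminus\{0\}$ if $r=0$.

\begin{lemma}\label{lem_u}
Fix $\delta$ and $\eps$. For all sufficiently small $r>0$, the function $u=u_{\delta,\eps,r}$ satisfies
$$du(0)=0,\qquad \Delta u\ge0\ \text{ on }\D^2\setminus\{0\},\qquad\Delta u\ge\frac1{5r^2}\ \text{ on }B_r\setminus\{0\}.$$
\end{lemma}

\begin{proof}
The first assertion follows from Part 1) of Lemma \ref{lem_F}. By Part 2), the restriction of $u$ to a leaf is the logarithm of a sum of squared moduli of holomorphic functions. It is therefore subharmonic, which is the second assertion. For the third, write
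$$u(ry)=\log(\delta r^2)+\log\Big(1+\|y\|^2+\frac{|F_\eps(ry)|^2}{\delta r^2}\Big),\qquad\|y\|\le1.$$
By Part 1) again, the last logarithm converges to $\log(1+\|y\|^2)$ in the $C^2$ norm on the closed unit ball as $r\to0$. On any unit vector, the Levi form of this limit is at least $(1+\|y\|^2)^{-2}\ge1/4$. So, for small $r$, the Levi form of $y\mapsto u(ry)$ is at least $1/5$ on unit vectors. Returning to $x=ry$ gives the result.
\end{proof}

\section{Proof of the main result}\label{Proofs}

\noindent{\bf End of the proof of Theorem \ref{thm_main}.}
Since $\sigma(Z)=0$, we have $F_\eps\to1$ $\sigma$-almost everywhere as $\eps\to0$.

Lemma \ref{lem_cutoff} applies to $F_\eps$, and $\Delta F_\eps=0$. Hence $J(F_\eps)=0$. Letting $\eps\to0$ and using Lemma \ref{lem_F} and (C), we get
$$J(1)=0.$$

Fix $\delta$ and $\eps$. For small $r>0$, apply Lemma \ref{lem_cutoff} to $u_{\delta,\eps,r}-u_{\delta,\eps,r}(0)$. Together with Lemma \ref{lem_u} and $J(1)=0$, this gives
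\begin{equation}\label{eq_key}
\frac{\sigma(B_r)}{5r^2}\le\int\chi\,\Delta u_{\delta,\eps,r}\,d\sigma=J(u_{\delta,\eps,r}).
\end{equation}

It remains to let $r$, $\eps$ and $\delta$ tend to $0$, in this order. On $K$ we have
$$\frac\delta4\le|F_\eps|^2+\delta\|x\|^2+\delta r^2\le2
\qquad\text{and}\qquad
\Phi u_{\delta,\eps,r}=\frac{\overline{F_\eps}\,\Phi F_\eps+\delta\,\Phi\|x\|^2}{|F_\eps|^2+\delta\|x\|^2+\delta r^2},$$
and $\bPhi u_{\delta,\eps,r}$ is the conjugate of the last expression. So, for fixed $\delta$, the function $u_{\delta,\eps,r}$ and these two derivatives are bounded on $K$ uniformly in $\eps$ and $r$. Letting $r\to0$ in \eqref{eq_key} and using (C), we obtain
$$\limsup_{r\to0+}\frac{\sigma(B_r)}{5r^2}\le J(u_{\delta,\eps,0}).$$
Next let $\eps\to0$. Since $F_\eps\to1$ and $\Phi F_\eps\to0$ almost everywhere, (C) gives
$$\limsup_{r\to0+}\frac{\sigma(B_r)}{5r^2}\le J\big(\log(1+\delta\|x\|^2)\big).$$
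The right-hand side is $O(\delta)$, and $\delta\in(0,1)$ is arbitrary. Hence $\sigma(B_r)=o(r^2)$. This proves Theorem \ref{thm_main}, and with it Theorem \ref{thm_N}.
\hfill$\square$

\section{Application: singularities in higher dimensions}\label{Application}

The following statement contains the Main Theorem of \cite{Nguyen2}. There, some ratio of eigenvalues is assumed to be non-real, and the current has no mass on any of the $n$ coordinate hyperplanes.

\begin{theorem}\label{thm_higher}
Let $n\ge2$, and let $\Fc$ be the foliation of $\D^n$ defined by $\Phi=\sum_{j=1}^n\lambda_jz_j\,\partial/\partial z_j$, where all $\lambda_j$ are nonzero and $\lambda_2/\lambda_1$ is not a positive real number. If $T$ is a harmonic current directed by $\Fc$ with no mass on $\{z_1z_2=0\}$, then its Lelong number at $0$ is zero.
\end{theorem}

\begin{proof}
Put $x=(z_1,\dots,z_n)$ and $Z=\{z_1z_2=0\}\cap\D^n$. Let $F_\eps$ be given by Lemma \ref{lem_F} for $(\mu,\lambda)=(\lambda_1,\lambda_2)$. The functions $x\mapsto F_\eps(z_1,z_2)$ have Properties 1)--3) of that lemma on $\D^n$. The rest of Sections \ref{Background}--\ref{Proofs} does not depend on the dimension, and gives $\sigma(B_r)=o(r^2)$.
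\end{proof}

\begin{remark}\rm
We close with two comments.

\noindent 1) Neither hypothesis of Theorem \ref{thm_main} can be dropped. The current of integration on a separatrix has Lelong number $1$ at the origin, in the usual normalization. So does the current of integration on $\{z=w\}$, which is directed by $\Fc$ when $\lambda=\mu$. See \cite{Chen} for arbitrary positive ratios.

\noindent 2) The linearity of $\Phi$ matters only for the construction in Lemma \ref{lem_F}. It would be interesting to know which non-linearizable or degenerate singularities carry a family $(F_\eps)$ with the same three properties, for a suitable invariant set $Z$ containing the singular point.
\end{remark}

\end{document}
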